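# Torus one-point correlators with complex spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Critical loop models admit a deformation in which spins are complex and correlators have abelian monodromies. We solve its modular covariance equations for torus 1-point correlators, when $\beta^2$ is positive and irrational, and the external spin lies outside a null subset of the real line. We obtain a necessary and sufficient condition for existence, the dimension of the space of solutions, and a finite recursion for all structure constants. The dimension depends on a sixth root of unity. This disproves the formula conjectured by Ribault.

## 1 Introduction and summary

### Deformed critical loop models

Ribault's conformal correlator systems [1] allow two-dimensional fields to have complex spins. Let $c=13-6\beta^2-6\beta^{-2}$ and $\Delta=\frac{c-1}{24}+P^2$. A primary field of a loop model, with $2r$ legs and spin $S$, has left and right momentums such that $P+\bar P=\beta r$ and $P^2-\bar P^2=S$. Its phase is $e^{2\pi iS}$.

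**Definition 1 (Solution).** *Let $V_1$ have $r_1\in\mathbb N^*$ and spin $S_1$, and let $\theta\in\mathbb C^*$. A solution is a family of constants $D_V$, indexed by the fields with $r\in\frac12\mathbb N^*$ and phase $\theta$, such that the sum of torus Virasoro blocks*
$$\langle V_1\rangle=\sum_V D_V\,\mathcal F_P(\tau)\,\mathcal F_{\bar P}(-\bar\tau) \tag{1.1}$$
*converges locally uniformly on the upper half-plane $\mathbb H$, and is modular covariant with weights $\Delta_1,\bar\Delta_1$ for some multiplier system.*

In [1] the necessary condition $\theta^{12}=e^{2\pi iS_1}$ is derived. It is also conjectured, on numerical evidence, that when this condition holds with $\theta\neq1$, the space of solutions has dimension
$$\left\lfloor\tfrac{r_1^2+9}{6}\right\rfloor+\delta_{6|r_1}-2\ . \tag{1.2}$$
This is the number of combinatorial maps minus two. One missing solution is attributed to the absence of diagonal fields, and the other is left unexplained.

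### Existence and number of solutions

**Theorem 2 (Torus 1-point correlators).** *Let $\beta>0$ with $\beta^2\notin\mathbb Q$. Let $S_1$ be any non-real number, or any real number outside a set of measure zero. Define $\omega=\theta e^{-i\pi S_1/6}$. There is no nonzero solution unless*
$$\boxed{\theta^6=e^{i\pi S_1}}\qquad\text{i.e.}\qquad\omega^6=1\ . \tag{1.3}$$
*In that case, the space of solutions has dimension*
$$\boxed{\left\lfloor\tfrac{r_1^2-1}{6}\right\rfloor+\delta_{2|r_1}\,\delta_{\omega^3=1}+\delta_{3|r_1}\,\delta_{\omega^2=1}} \tag{1.4}$$

Thus a nonzero correlator exists if and only if (1.3) holds and either $r_1\geq3$, or $r_1=2$ and $\omega^3=1$. Here are the first dimensions:

| $r_1$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $\omega=1$ | 0 | 1 | 2 | 3 | 4 | 7 | 8 |
| $\omega=-1$ | 0 | 0 | 2 | 2 | 4 | 6 | 8 |
| $\omega=e^{\pm2\pi i/3}$ | 0 | 1 | 1 | 3 | 4 | 6 | 8 |
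| $\omega=e^{\pm\pi i/3}$ | 0 | 0 | 1 | 2 | 4 | 5 | 8 |
| Conjecture (1.2) | −1 | 0 | 1 | 2 | 3 | 6 | 7 |

For $\omega=1$, the conjecture undercounts by one for every $r_1$. Apart from the map that needs diagonal fields, a map fails to give a solution only when its symmetry conflicts with the multiplier system. The values reported in [1] for $r_1=2,3$ agree with the row $\omega=e^{\pm\pi i/3}$. We have not examined that numerical computation, and do not know which $\omega$ it used.

The structure constants are an explicit product of double Gamma functions (4.3), times the solution of a triangular linear system (3.7).

### Earlier work

Combinatorial maps were proposed as labels of solutions in [2]. For integer spins, torus maps and their symmetry constraints were enumerated in [3], and solutions with $r_1\le3$ were computed numerically. Formulas for integer-spin structure constants in terms of Jones–Wenzl projectors were then proposed in [4, 5]. For diagonal fields on the sphere, block expansions were derived from Conformal Loop Ensembles in [6], one homotopy class of loops at a time. That work also announces a comparison with [4, 5] through skein algebras. To our knowledge, none of these works treats complex spins, or proves that there are no other solutions.

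We borrow several tools: closed and open Verlinde operators [7], the quantum torus description of the skein algebra [8], and Rieffel's operator-valued inner products [9]. Infinite-order operators in $\tau$ were used for theta functions in [10]. From conformal field theory we use the facts (2.2) and (2.3), and the standard properties of degenerate blocks recalled in Section 2.2.

## 2 Conformal blocks and difference operators

In this section we make degenerate fields act both on momentums and on functions of $\tau$. This gives an action of the modular group on difference operators.

Constants $C$ may change from line to line. They are locally uniform in the moduli and in the external momentums.

### 2.1 Normalized blocks

Let $Q=\beta+\beta^{-1}$, $\Lambda=\beta\mathbb Z+\beta^{-1}\mathbb Z$, $q=e^{2\pi i\tau}$, and $\Delta_\mu=(\mu-\beta)(\mu-\beta^{-1})=\Delta_{Q-\mu}$. For the field $V_1$ we set $\mu=\frac Q2+P_1$ and $\nu=\frac Q2-\bar P_1$. Then
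$$\mu=\nu+r_1\beta\ ,\qquad S_1=\Delta_\mu-\Delta_\nu=r_1\beta(\mu+\nu-Q)\ .$$
We remove the modular weight from the block of external dimension $\Delta_\mu$:
$$F^\mu_P(\tau)=\eta^{-2\Delta_\mu}\mathcal F_P=\eta^{-1-2\Delta_\mu}\sum_{N\ge0}c_N(P^2)\,q^{P^2+N}\ ,\qquad c_0=1\ . \tag{2.1}$$

The group $\Gamma=PSL_2(\mathbb Z)$ acts by $(\mathsf SF)(\tau)=F(-1/\tau)$ and $(\mathsf TF)(\tau)=F(\tau+1)$. On $\tau'=-\bar\tau$ it acts by $\tau'\to-1/\tau'$ and $\tau'\to\tau'-1$. Modular covariance means that $Z=\sum_V D_VF^\mu_P(\tau)F^\nu_{\bar P}(\tau')$ obeys $\gamma Z=\chi(\gamma)Z$ for some constants $\chi(\gamma)$.

If $Z\ne0$, then $\chi$ is a character with $\chi(\mathsf T)=\omega$. The relations $\mathsf S^2=(\mathsf{ST})^3=1$ imply $\omega^6=1$ and $\chi(\mathsf S)=\omega^3$. This proves (1.3), which we assume from now on.

The coefficients $c_N(z)$ with $N\ge1$ are polynomial in $\Delta_\mu$, and vanish if $\Delta_\mu\in\{0,1\}$. Let $z^\pm_{mn}=\frac14(m\beta\pm n\beta^{-1})^2$ for $m,n\ge1$. By Zamolodchikov's recursion [11], the only poles of $c_N$ are simple poles at $z^-_{mn}$ with $mn\le N$, and
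$$\operatorname{Res}_{z^-_{mn}}c_N=R_{mn}\,c_{N-mn}(z^+_{mn})\ , \tag{2.2}$$
with $R_{mn}$ independent of $N$. The AGT formula [12] is a sum over pairs of Young diagrams,
$$\prod_{n\ge1}(1-q^n)^{2\Delta_\mu-2}\sum_Nc_Nq^N=\sum_{Y_1,Y_2}q^{|Y_1|+|Y_2|}\prod_{i,j=1}^2\prod_{s\in Y_i}\left(1-\frac{\Delta_\mu}{E(E-\beta+\beta^{-1})}\right), \tag{2.3}$$
where $E=2(j-i)P+\beta(\mathrm{arm}_{Y_i}(s)+1)+\beta^{-1}\mathrm{leg}_{Y_j}(s)$. Convergence for $|q|<1$ is proved in [13]. We need a quantitative version.

**Proposition 3 (Bound on blocks).** *If $2P$ is at distance at least $\delta\le1$ from $\{i\beta+j\beta^{-1}:|i|,|j|\le N\}$, then*
$$|c_N(P^2)|\le(2/\delta)^{C\sqrt N}\ . \tag{2.4}$$

*Proof.* Along a row or a column of $Y_i$, the values of $E$ are spaced by at least $\min(\beta,\beta^{-1})$. A bounded number of factors are therefore of size $C/\delta^2$, and the others form a bounded product. A diagram with at most $N$ boxes is covered by $\sqrt N$ rows and $\sqrt N$ columns. The number of pairs of diagrams, and the coefficients of the prefactor and its inverse, are $e^{O(\sqrt N)}$. ∎

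In particular, for $|\operatorname{Im}P|\ge\delta$ and for $z\notin\mathbb R$ respectively,
$$\sum_N|c_N(P^2)q^N|\le e^{C\log^2(2/\delta)}\ ,\qquad|c_N(z)|\le\left(C+\tfrac{C}{|\operatorname{Im}z|}\right)^{CN}. \tag{2.5}$$

The double Gamma function $\Gamma_\beta=\Gamma_{1/\beta}$ obeys $\Gamma_\beta(x+\beta)=\sqrt{2\pi}\,\beta^{\beta x-\frac12}\Gamma_\beta(x)/\Gamma(\beta x)$. It has no zeros, and its poles are at $-\beta\mathbb N-\beta^{-1}\mathbb N$. Let $S_\beta(x)=\Gamma_\beta(x)/\Gamma_\beta(Q-x)$ and $[x]=2\sin(\pi\beta x)$, so that $S_\beta(x+\beta)=[x]S_\beta(x)$. We define
$$f^\mu_P=N_\mu(P)F^\mu_P\ ,\qquad N_\mu(P)=P\prod_\pm\frac{\Gamma_\beta(\pm2P)}{\Gamma_\beta(\mu\pm2P)}\ . \tag{2.6}$$
For bounded $\alpha$ and $|\operatorname{Im}x|\ge\delta$, with $\delta\le 1$, we have
$$\left|\frac{\Gamma_\beta(x)}{\Gamma_\beta(x+\alpha)}\right|\le\left(\frac{2+|x|}{\delta}\right)^{C(1+|x|)}. \tag{2.7}$$
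This follows from Stirling's formula in a right half-plane, and then from $O(1+|x|)$ uses of the shift relation.

### 2.2 Degenerate fields

Let $X=e^{2\pi i\beta P}$, let $Y$ be the shift $P\to P+\frac\beta2$, and let $\xi=e^{i\pi\beta^2}$, $t=e^{i\pi\beta\mu}$. We introduce six difference operators, called **letters**, each with a source and a target:
$$\begin{aligned}
\mu\to\mu:&\quad L=X+X^{-1}, &&L'=\sum_\pm\frac{[2P\pm\mu]}{[2P]}Y^{\pm1},\\
\mu\to\mu+\beta:&\quad a=1, &&a'=\frac1{[2P]}(Y-Y^{-1}),\\
\mu+\beta\to\mu:&\quad b=[\mu+2P][\mu-2P], &&b'=\sum_\pm\pm\frac{[\mu\pm2P][\mu+\beta\pm2P]}{[2P]}Y^{\pm1}.
\end{aligned} \tag{2.8}$$
The **dual letters** $\tilde L,\tilde L',\dots$ are obtained by $\beta\to\beta^{-1}$. A **morphism** is a linear combination of words in letters and dual letters, with a given source and target. A **$\beta$-morphism** involves no dual letters.

We call $\mu$ regular if $\beta^{\pm1}\mu\notin\frac12+\mathbb Z+\beta^{\pm2}\mathbb Z$. Non-real numbers and elements of $\Lambda$ are regular.

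An operator $\mathcal D$ on holomorphic functions on $\mathbb H$ is **local** if $\sup_K|\mathcal DF|\le C_{K,K'}\sup_{K'}|F|$ for any compact $K$ and any neighbourhood $K'$ of $K$.

**Proposition 4 (Action on the modulus).** *For $\mu$ regular and any letter $x:\mu\to\mu'$, there is a local operator $\mathcal D_x$, independent of $P$, such that $xf^\mu=\mathcal D_xf^{\mu'}$. Conjugation by $\mathsf S$ exchanges the operators of the primed and unprimed letters.*

*Proof.* Let $g=\beta(\mu-\beta)$. Consider the non-stationary Lamé equation, with periods $1,\tau$:
$$2\pi i\beta^2\partial_\tau\psi=\partial_y^2\psi-g(g-1)\wp(y)\psi\ . \tag{2.9}$$

*Solutions.* For $h\in\{g,1-g\}$ and any holomorphic $F$, there is a unique formal solution
$$\psi_h[F]=(2\pi y)^h\eta^{1+2h}\big(F+O(y^2)\big)\ .$$
The $n$-th step of its recursion involves at most one $\tau$-derivative, and a factor $O(n^{-2})$. A contribution to the coefficient of $y^{2N}$ with $d$ derivatives is thus bounded by $C^N(Cd/\epsilon)^d/d!^2$, if Cauchy's estimates shrink the $\tau$-domain by $\epsilon$. The sum over $d$ converges, so the radius of convergence in $y$ does not depend on $\epsilon$.

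The same estimate applies to Taylor series at regular points. It also applies to the inverse of the fundamental matrix, which solves the transposed equation. Solutions therefore continue along any path that avoids the lattice, and decompose near $y=0$ as $\psi_g[F_g]+\psi_{1-g}[F_{1-g}]$. All these operations are local in $\tau$.

*Connection operators.* Continue $\psi=\psi_g[F]$ along $(0,1)$, and write $\psi(1-y)=\sum_h\psi_h[\mathcal C_hF]$. This defines local operators $\mathcal C_h$. Equation (2.9) has the symmetry
$$\psi\to(-i\tau)^{-\frac12}e^{-i\pi\beta^2y^2/2\tau}\,\psi\left(\tfrac y\tau,-\tfrac1\tau\right).$$
It replaces $F$ with $\mathsf SF$ and $(2\pi y)^h$ with $(-2\pi iy)^h$. It conjugates the reflection $y\to1-y$ into $\psi\to e^{i\pi\beta^2(\frac\tau2-y)}\psi(\tau-y)$. So $\mathsf S\mathcal C_h\mathsf S$ is computed by continuing along $(0,\tau)$ and applying this second reflection.

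*Action on blocks.* Up to powers of $\theta_1(y)$ and $\eta$, Eq. (2.9) is the BPZ equation for a torus 2-point block with the degenerate field $V_{\langle2,1\rangle}(y)$ [14]. The blocks in the fused channel are $\psi_h[F_P^{\mu_h}]$, where $\mu_g=\mu$ and $\mu_{1-g}=\mu-\beta$.

Let $p=2\beta P$. The necklace blocks $\psi_{\pm P}$ are the unique solutions of the form
$$\psi_P=q^{P^2-g(g-1)/12\beta^2}\,e^{i\pi py}\,\big(1+O(e^{2\pi iy},qe^{-2\pi iy})\big)\ .$$
At each order in $q$, these blocks are sums of degenerate sphere blocks of descendant fields. They are therefore related by the hypergeometric connection formulas of the case $q=0$. Our estimates, with $q\partial_q$ instead of $\partial_\tau$, show that the expansions converge for $0<\operatorname{Im}y<\operatorname{Im}\tau$. In the normalization $(-2\pi iy)^h$, we have
$$\psi_g[F^\mu_P]=\sum_\pm A(\pm p)\psi_{\pm P}\ ,\qquad\psi_P=\sum_hK_h(p)\,\psi_h[F^{\mu_h}_P]\ ,$$
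$$A(p)=\frac{2^{2g-1}\Gamma(g+\frac12)\Gamma(-p)}{\sqrt\pi\,\Gamma(g-p)}\ ,\qquad K_h(p)=\frac{2^{-2h}\Gamma(\frac12-h)\Gamma(1+p)}{\sqrt\pi\,\Gamma(1+p-h)}\ .$$
Now $\psi_P(y+1)=e^{i\pi p}\psi_P(y)$, and the second reflection maps $\psi_P$ to $\psi_{-P-\beta/2}$. Therefore
$$\begin{aligned}
\mathcal C_hF^\mu_P&=e^{i\pi\frac{g+h}2}\sum_\pm e^{\pm i\pi p}A(\pm p)K_h(\pm p)\,F^{\mu_h}_P\ ,\\
\mathsf S\mathcal C_h\mathsf S\,F^\mu_P&=\sum_\pm A(\pm p)K_h(\mp p-\beta^2)\,F^{\mu_h}_{P\pm\beta/2}\ .
\end{aligned} \tag{2.10}$$
We multiply by $N_\mu$, and use
$$\frac{N_\mu(P)}{N_{\mu-\beta}(P)}=\frac{\Gamma(g+p)\Gamma(g-p)}{2\pi\beta^{2g-1}}\ ,\qquad\frac{N_\mu(P)}{N_\mu(P+\frac\beta2)}=-\frac{\Gamma(1+p)\Gamma(g-p)}{\Gamma(1-p-\beta^2)\Gamma(g+\beta^2+p)}\ .$$
For $h=g$, the two lines of (2.10) become $Lf^\mu$ and $L'f^\mu$, both divided by $2\cos\pi g$. For $h=1-g$ they become $af^{\mu-\beta}$ and $a'f^{\mu-\beta}$, both multiplied by $\frac1\pi2^{4g-3}\beta^{1-2g}\Gamma(g+\frac12)\Gamma(g-\frac12)$.

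The letters $b,b'$ follow from $a,a'$ by $f^{Q-\mu}=S_\beta(\mu+2P)S_\beta(\mu-2P)f^\mu$. The dual letters follow from the invariance of $f^\mu$ under $\beta\to\beta^{-1}$. ∎

### 2.3 Modular action on morphisms

We extend $\mathcal D$ to words by $\mathcal D_{xy}=\mathcal D_y\mathcal D_x$. Let $T_0x=e^{-2\pi iP^2}xe^{2\pi iP^2}$, so that $T_0Y^k=\xi^{k^2/2}X^kY^k$.

**Proposition 5 (Modular action).** *The rule $\mathcal D_{\gamma x}=\gamma\mathcal D_x\gamma^{-1}$ defines an action of $\Gamma$ on morphisms, which respects composition. The element $\mathsf S$ exchanges primed and unprimed letters, and*
$$\mathsf Tx=e^{\frac{2\pi i}{12}(\Delta_{\mu'}-\Delta_\mu)}\,T_0x\qquad\text{for }x:\mu\to\mu'\ . \tag{2.11}$$

*Proof.* The operator $\mathcal D_x$ determines $x$, since blocks with different dimensions are linearly independent.

Conversely, suppose that a local operator $\mathcal D$ annihilates all the blocks $F^\mu_P$. Let $h(z)$ be the value of $\mathcal D(\eta^{-1-2\Delta_\mu}q^z)$ at a point with $\operatorname{Im}\tau=y_0+1$. Then $\sum_Nc_N(z)h(z+N)=0$. By locality, the supremum $M$ of $|e^{2\pi y_0z}h(z)|$ on $i+\mathbb R_+$ is finite. By (2.5), $M\le M\sum_{N\ge1}(Ce^{-2\pi y_0})^N$, so $h=0$ for large $y_0$. By analyticity in $\tau$ and density of exponentials, $\mathcal D=0$. Hence $x$ determines $\mathcal D_x$.

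Equation (2.11) follows from (2.1). Its right-hand side is a morphism, because for $x\in\{L',a',b'\}$,
$$Lx=\xi^{-\frac12}T_0x+\xi^{\frac12}T_0^{-1}x\ ,\qquad xL=\xi^{\frac12}T_0x+\xi^{-\frac12}T_0^{-1}x\ , \tag{2.12}$$
and these equations can be solved for $T_0^{\pm1}x$. The same holds for dual letters. ∎

**Proposition 6 (Partitions of unity).** *For $\mu,\mu'\in\Lambda$, the identity of $\mu$ is a finite sum $\sum_ix_iy_i$ with $y_i:\mu\to\mu'$ and $x_i:\mu'\to\mu$. If $\mu-\mu'\in\beta\mathbb Z$ we need no dual letters. If $\mu-\mu'\in\beta^{-1}\mathbb Z$ we need only dual letters.*

*Proof.* By composition and duality, it is enough to treat $\mu'=\mu\pm\beta$. The $\beta$-morphisms $\mu\to\mu$ that factor through $\mu+\beta$ span a $\Gamma$-invariant ideal. This ideal contains
$$ba=L^2-(t+t^{-1})^2\ ,\qquad i\,ba'=t\xi^{\frac12}T_0^{-1}L'-t^{-1}\xi^{-\frac12}T_0L'\ .$$
By (2.12), $\mathsf S$ exchanges $T_0L'$ and $T_0^{-1}L'$. For $\mu\in\Lambda$ we have $t^2\in\xi^{2\mathbb Z}$, so $t^4\neq\xi^{\pm2}$ and $t^2\ne-1$. The ideal therefore contains $T_0L'$, hence $L$, hence $1$.

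The opposite direction is identical, using $ab=L^2-(t+t^{-1})^2$ and $i\,ab'=t\xi^{-\frac12}T_0L'-t^{-1}\xi^{\frac12}T_0^{-1}L'$ as morphisms $\mu+\beta\to\mu+\beta$. ∎

Finally, we define the bilinear form
$$\langle f,\bar f\rangle=\int_{\mathbb R+i\epsilon}\rho\,f\bar f\,dP\ ,\qquad\rho(P)=4\sin(2\pi\beta P)\sin(2\pi\beta^{-1}P)\ , \tag{2.13}$$
where $\epsilon\neq0$, and the bar is only a label. By inspection of (2.8), the transpose $x^\dagger$ of a letter $x:\mu\to\mu'$ is the letter of the same name $Q-\mu'\to Q-\mu$. So transposition commutes with $\mathsf S$, and $(\mathsf Tx)^\dagger=\mathsf T^{-1}x^\dagger$. This matches the action of $\Gamma$ on $\tau'$.

## 3 Combinatorial maps as linear forms

Let $\mathcal M$ be the space of $\beta$-morphisms $\nu\to\mu=\nu+r_1\beta$. In this section we count the $\chi$-covariant linear forms on $\mathcal M$, and convert them into sequences of numbers. On $\mathcal M$ we have $\mathsf T=\vartheta T_0$, with $\vartheta=e^{i\pi S_1/6}=\theta/\omega$.

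### 3.1 A basis of arcs and loops

Let $\mathsf T$ and $\mathsf S$ act on $v=(n,k)\in\mathbb Z^2$ by $(n+k,k)$ and $(-k,n)$. For $v$ primitive, we define the loop $L_v=L_{-v}$ by $L_{\gamma(1,0)}=\gamma L$.

On morphisms $\mu\to\mu+\beta$, we have $\mathsf T=\zeta_\mu T_0$, where $\zeta_\mu=e^{i\pi(2\beta\mu-1)/6}$ and $\zeta_\mu^3=-it$. So $T_0$ and $S_0=-it\,\mathsf S$ obey $(T_0S_0)^3=S_0^2=-t^2$. They define an action of the braid group, which is the lift of $SL_2(\mathbb Z)$ to the universal cover of $\mathbb R^2\setminus\{0\}$.

Transporting $a_{(1,0)}=a$ by this action, we obtain an arc $a_v$ for each primitive $v$ with a choice of argument. Adding $\pi$ to the argument multiplies $a_v$ by $-t^2$. Transporting (2.12), we find for **neighbours**, i.e. for $\det(v,v')=\pm1$,
$$L_va_{v'}=\xi^{\mp\frac12}a_{v'+v}+\xi^{\pm\frac12}a_{v'-v}\ , \tag{3.1}$$
and the same relation for loops. From now on we take arguments in $[0,\pi)$, at the price of a possible factor $-t^{\pm2}$ in the last term.

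Since $aa'=a'a$ and $aL=La$, neighbouring arcs commute up to phases, and so do $a_v$ and $L_v$. Consider the products
$$a_{v_1}^{e_1}a_{v_2}^{e_2}a_{v_3}^{e_3}\quad\big(v_i\text{ pairwise neighbours},\ \textstyle\sum e_i=r_1\big)\qquad\text{and}\qquad a_v^{r_1}L_v^j\quad(j\ge1)\ . \tag{3.2}$$
They describe systems of disjoint arcs and loops on the punctured torus. The group $\Gamma$ permutes them up to scalar factors.

Write $x\in\mathcal M$ as $\sum_kx_k(P)Y^k$. Then $x_{-k}(P)=x_k(-P)$, and the **order** of $x$ is the largest $k$ with $x_k\ne0$. For $k\ge1$ we define
$$\hat x_k=\frac{x_k}{\ell_k}\ ,\qquad\ell_k(P)=\frac{\prod_{i=0}^{k-r_1-1}[2P+\mu+i\beta]}{\prod_{i=0}^{k-1}[2P+i\beta]}\ , \tag{3.3}$$
where empty products are $1$.

**Proposition 7 (Basis).** *The products (3.2), taken up to scalars, form a basis of $\mathcal M$. Those of order $0$ are $a^{r_1}L^j$ with $j\geq0$. The others can be labelled by $(n,k)\in\mathbb Z\times\mathbb N^*$, and normalized so that $m=m_{(n,k)}$ has order $k$, with*
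$$\hat m_k=\xi^{nk/2}X^n\ ,\qquad T_0m_{(n,k)}=m_{(n+k,k)}\ . \tag{3.4}$$
*They are entire in $\mu$. Unless $\mathsf Sm_{(n,k)}$ has order $0$, we have*
$$\mathsf Sm_{(n,k)}=\sigma\,m_{(n',k')}\ ,\qquad|n|\le k'\le|n|+r_1\ ,\quad|n'|\le k\ ,\quad|\sigma|^{\pm1}\le C\ . \tag{3.5}$$

*Proof. Paths.* A word is a sum over paths, in which each primed letter makes a step $Y^{\pm1}$. Read the word from the left, and follow the running value of $u=2P+\mu$. By (2.8), every increase $u\to u+\beta$ comes with a factor $[u]$. Every step comes with a factor $1/[2P]$, evaluated at the running value of $P$. A path that ends at $Y^k$ raises $u$ by $(k-r_1)\beta$ and $2P$ by $k\beta$. Its weight therefore contains all the factors of $\ell_k$.

*Expansion into words.* Up to $T_0$, a primitive $v$ with $k\geq1$ obeys $0\le n\le k$. If $k\ge2$, it is a sum of two neighbours in this cone. Solving (3.1) recursively, we write $a_v$ and $L_v$ as combinations of words in the arcs and loops of slopes $(0,1),(1,1),(1,0)$.

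One word has $k$ steps, $n$ of which have slope $(1,1)$, and its coefficient is a power of $\xi^{1/2}$. Any other word $W$ has $k-d(W)$ steps with $d(W)\ge2$, and at most $d(W)$ letters $L$. Moreover
$$\sum_W|\text{coefficient of }W|\,z^{d(W)}\le(1+Cz)^{k-1}\qquad(0<z\le1)\ . \tag{3.6}$$
Indeed, in the induction step, the product in (3.1) contributes at most $(1+Cz)^{k-2}$, and the last term at most $Cz(1+Cz)^{k-2}$.

It follows that a product (3.2) obeys (3.4), up to a normalization whose modulus and inverse modulus are bounded. Its label $(n,k)$ is the sum of the slopes of its factors other than $(1,0)$. These slopes all have first components of the same sign, which gives (3.5).

*Labels.* If $k\le r_1$, write $n=n_0k+e$ with $0\le e<k$. The unique product with this label is $a^{r_1-k}a_{(n_0,1)}^{k-e}a_{(n_0+1,1)}^e$.

For $k\geq r_1$, consider the region $\{\alpha v+\alpha'v':\alpha,\alpha'\ge0,\ \alpha+\alpha'\ge r_1\}$ for neighbours $v,v'$. It is tiled by the triangle with vertices $r_1v,\,r_1v',\,r_1(v+v')$, and by the two regions for $(v,v+v')$ and $(v+v',v')$. Starting from $(n_0,1),(n_0+1,1)$ and iterating, every lattice point ends up in a triangle or on a ray $(r_1+j)v$. So each label occurs exactly once, and the products are linearly independent.

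*Spanning.* Treat $t$ as an indeterminate. Let $x$ have order $K\ge1$. We may assume that all its shifts have the parity of $K$. All letters preserve polynomials in $L$. Apply $x$ to the polynomial of degree $K$ that vanishes at $P_0+\frac{j\beta}2$ for $j=-K,-K+2,\dots,K-2$, and evaluate at $P_0$. This shows that
$$x_K\prod_{i=0}^{K-1}[2P+i\beta]\,[(K-i)\beta]$$
is a Laurent polynomial in $X,t$. The constants $[(K-i)\beta]$ are nonzero. By the path argument and coprimality, $\hat x_K$ is a Laurent polynomial too. We can therefore lower the order by subtracting elements $m_{(n,K)}$. An element of order $0$ is a polynomial in $L$. ∎

### 3.2 Covariant forms

**Proposition 8 (Counting).** *If $\theta\ne1$, the space $W_\chi$ of linear forms on $\mathcal M$ such that $w(\gamma x)=\chi(\gamma)^{-1}w(x)$ has dimension (1.4). Its elements vanish on $a_v^{r_1}L_v^j$ for $j\geq0$, and obey $|w(m_{(n,k)})|\le C^{|n|+k}$.*

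*Proof.* Each orbit of basis elements contributes one form if its stabilizer acts by $\chi^{-1}$, and none otherwise. Recall that $\Gamma$ acts simply transitively on ordered pairs of neighbouring slopes $\pm v,\pm v'$.

- **One slope.** We have $w(T_0x)=\theta^{-1}w(x)$, while $T_0$ fixes $a^{r_1}L^j$. These orbits do not contribute.
- **Two slopes.** There are $\lfloor\frac{r_1-1}2\rfloor$ free orbits. If $2|r_1$ there is also the orbit of $(aa')^{r_1/2}$, whose stabilizer is generated by $\mathsf S$. Since $\mathsf S$ fixes this element, it contributes if and only if $\omega^3=1$.
- **Three slopes.** There are $\lfloor\frac{(r_1-1)(r_1-2)}6\rfloor$ free orbits. If $r_1=3e$ there is also the orbit of $a_0^ea_1^ea_2^e$, where $a_i=(\mathsf{ST})^ia$. From $a_1=\zeta_\mu a'$ and $\zeta_{\mu+\beta}=\xi^{1/3}\zeta_\mu$ we get $a_{i+1}a_i=\xi^{1/3}a_ia_{i+1}$ for $i\in\mathbb Z_3$. So $\mathsf{ST}$ fixes this element, which contributes if and only if $\omega^4=1$, i.e. $\omega^2=1$.

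The free orbits number $\lfloor\frac{r_1^2-1}6\rfloor$ in total. Finally, $m_{(n,k)}$ is reached from a fixed representative of its orbit by $O(|n|+k)$ generators, each of which rescales it by a bounded factor. ∎

### 3.3 Evaluation at channel points

Write $P'=P+\frac{k\beta}2$. A **channel point** of phase $\theta$ is a pair $(k,P)$ with $k\ge1$ and $e^{2\pi i(P^2-P'^2)}=\theta$, equivalently $\xi^{k^2/2}X^k=\theta^{-1}$. These points label the fields in (1.1), with $r=\frac k2$ and momentums $(-P,P')$. For each $k$ there are $k$ channel points modulo $P\to P+\beta^{-1}$.

A function $d_k(P)$ on these classes defines the linear form
$$\boxed{w(x)=\sum_{k\ge1}\ \sum_{P\bmod\beta^{-1}}d_k(P)\,\hat x_k(P)} \tag{3.7}$$
where the sum is finite for any $x\in\mathcal M$.

**Proposition 9 (Triangular system).** *Let $\theta$ be any nonzero number with $|\theta|\ne1$. Then (3.7) is a bijection between functions $d$, and forms $w$ that vanish in order $0$ and obey $w\circ T_0=\theta^{-1}w$. Let $d_k^*=\max|d_k|$ and $w_k^*=\max_{0\le n<k}|w(m_{(n,k)})|$. Then*
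$$d_K^*\le(CK)^{CK}\max_{k\le K}w_k^*\ ,\qquad w_K^*\le(CK)^{CK}\max_{k\le K}d_k^*\ . \tag{3.8}$$

*Proof.* Take $m=m_{(n,K)}$ with $0\le n<K$, and a channel point $(j,P)$ with $j<K$. We claim that
$$|\hat m_j(P)|\le(CK)^{C(K-j)}\ . \tag{3.9}$$
At this point $|X|^{\pm j}\le C$ and $|\operatorname{Im}P|\ge1/CK$. By (3.6) with $z=1/K$, the words of $m$ with $K-d$ steps have total coefficient at most $CK^d$, and only $d\le K-j$ can contribute. Each word has at most $K^{K-j}$ paths.

After division by $\ell_j$, a path retains at most $K-j$ denominators, each of modulus at least $1/CK$. It retains at most $K-j+r_1$ bounded numerators, and at most $K-j$ bounded letters $L$. Its power of $X$ is bounded by $C^{K/j}\le C^{1+K-j}$. This proves (3.9), hence the second bound in (3.8).

Now apply (3.7) to $m_{(0,K)},\dots,m_{(K-1,K)}$. By (3.4), the terms with $k=K$ are a discrete Fourier transform of $d_K$. Inverting it determines $d_K$ from $w$ and from $d_j$ with $j<K$, and gives
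$$d_K^*\le Cw_K^*+\sum_{j<K}(CK)^{C(K-j)}d_j^*\ .$$
Iterating produces at most $2^K$ terms, each with a coefficient at most $(CK)^{CK}$. ∎

## 4 Construction of solutions

In this section we associate a function $Z_v(\tau,\tau')$ to each basis element $m_v$. Solutions are then Poincaré series of these functions. The moduli $\tau,\tau'\in\mathbb H$ are independent.

### 4.1 A generating operator

For two functions $f,\bar f$ of $P$, let
$$\mathcal B(f,\bar f)=\sum_{k\in\mathbb Z}B_k(P)Y^k\ ,\qquad B_k(P)=\sum_{j\in\beta^{-1}\mathbb Z}f(P+j)\,(\rho\bar f)(P'+j)\ . \tag{4.1}$$
The coefficients of $\beta$-morphisms $x,y$ are $\beta^{-1}$-periodic, so
$$\mathcal B(xf,y^\dagger\bar f)=x\,\mathcal B(f,\bar f)\,y\ . \tag{4.2}$$
We set $\mathcal B^{\mu\nu}=\mathcal B\big(f^\mu(\tau),f^{Q-\nu}(\tau')\big)$. For $k\geq1$, its reduced coefficients are the interchiral blocks
$$\hat B_k(P)=\frac{B_k(P)}{\ell_k(P)}=\sum_{j\in\beta^{-1}\mathbb Z}D^0_k(P+j)\,F^\mu_{P+j}(\tau)F^\nu_{P'+j}(\tau')\ .$$
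Here $D_k^0=N_\mu(P)\rho(P')N_{Q-\nu}(P')/\ell_k(P)$. Writing $\ell_k$ and $\rho$ in terms of $S_\beta$, we find
$$D^0_k(P)=-\frac{PP'\,\Gamma_\beta(-2P)\Gamma_\beta(Q-2P)\Gamma_\beta(2P')\Gamma_\beta(Q+2P')}{\Gamma_\beta(\mu-2P)\,\Gamma_\beta(Q-\nu+2P')\,G_k}\ , \tag{4.3}$$
$$G_k=\begin{cases}\Gamma_\beta(Q-\mu-2P)\,\Gamma_\beta(\nu+2P')&k\ge r_1\ ,\\ \Gamma_\beta(\mu+2P)\,\Gamma_\beta(Q-\nu-2P')&k\le r_1\ .\end{cases}$$
This is holomorphic for $P\notin\mathbb R$, and entire in $\mu$.

Let $M=2+|P|+|P'|$ and $\frac1{Ck}\le|\operatorname{Im}P|\le C$. By (2.7) we have $|D_k^0|\le e^{CM\log M}$. By (2.5), the product of blocks is $O(e^{-M^2/C})$. Therefore
$$|\hat B_k(P)|\le Ce^{-k^2/C}\ . \tag{4.4}$$
So (3.7) can be applied to $\mathcal B^{\mu\nu}$ whenever $d_k^*=e^{o(k^2)}$, and the result is an absolutely convergent sum of blocks.

For $v=(n,k)$ and $|\theta'|\ne1$, let $w_{v,\theta'}$ be the form that equals $\theta'^{-h}$ on $m_{(n+hk,k)}$ for $h\in\mathbb Z$, and vanishes on the other basis elements. We extend it by Proposition 9, and average over a circle $|\theta'|=R\ne1$:
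$$\lambda_v=\oint\frac{d\theta'}{2\pi i\theta'}\,w_{v,\theta'}\ ,\qquad Z_v=\lambda_v(\mathcal B^{\mu\nu})\ . \tag{4.5}$$
On $\mathcal M$, the form $\lambda_v$ is the coordinate along $m_v$. The function $Z_v$ is entire in $\mu$.

### 4.2 Covariance

**Proposition 10 (Covariance and decay).** *The functions $Z_v$ do not depend on $R$. For all $\mu\in\mathbb C$,*
$$\gamma m_v=\sigma\,m_{v'}\ \implies\ \gamma Z_v=\sigma^{-1}Z_{v'}\ ,\qquad\text{and}\qquad|Z_v|\le Ce^{-|v|^2/C}\ . \tag{4.6}$$

*Proof.* The factor $\sigma$ is entire in $\mu$, and $\Lambda$ is dense in $\mathbb R$. It is therefore enough to prove covariance and $R$-independence for $\mu\in\Lambda$.

*Pairings.* For $\mu,\nu\in\Lambda$ and a morphism $z:\mu\to\nu$, let $I_z=\langle zf^\mu(\tau),f^{Q-\nu}(\tau')\rangle$. We have $f^0=Pq^{P^2}\eta^{-3}=-\rho f^Q$. Hence $\langle f^0,f^Q\rangle$ is proportional to $(\tau+\tau')^{-3/2}\eta(\tau)^{-3}\eta(\tau')^{-3}$, which is $\Gamma$-invariant.

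Insert a partition of unity $\sum x_iy_i$ of $\nu$ through $0$. This gives $I_z=\sum_i\mathcal D_{y_iz}\mathcal D'_{x_i^\dagger}\langle f^0,f^Q\rangle$, where $\mathcal D'$ acts on $\tau'$. Since $\sum(\gamma x_i)(\gamma y_i)$ is also a partition of unity,
$$\gamma I_z=I_{\gamma z}\ . \tag{4.7}$$

*The case $\mu=\nu=\mu_0\in\beta^{-1}\mathbb Z$.* Let $e_{(n,k)}=\xi^{nk/2}X^nY^k$ and $s_v=e_v+e_{-v}$ for $v\in\mathbb Z^2$. Here $L=s_{(1,0)}$ and $L'=\pm s_{(0,1)}$. By (3.1), $L_v=\pm s_v$ for $v$ primitive, and $s_{jv}$ is a Chebyshev polynomial in $s_v$ [8]. So the $s_v$ are morphisms, which $\Gamma$ permutes up to signs.

Expanding (4.1) in Fourier series, with the contour in the same half-plane as $P$, gives
$$\mathcal B^{\mu_0\mu_0}=\beta\sum_{v\in\mathbb Z^2}J_{-v}\,e_v\ ,\qquad J_v=\langle e_vf^{\mu_0},f^{Q-\mu_0}\rangle\ .$$
Insert a partition of unity through $0$ made of dual words. A dual word commutes with $e_v$ up to a sign, which is the same for $\pm v$. Therefore
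$$J_v=\sum_i\pm\,\mathcal D_{y_i}\mathcal D'_{x_i^\dagger}\langle e_vf^0,f^Q\rangle\ .$$
The last pairing is a Gaussian integral. It does not depend on the contour, it is even in $v$, and it is $O(e^{-|v|^2/C})$. The same holds for $J_v$, and so $\mathcal B^{\mu_0\mu_0}=\frac\beta4\sum_vI_{s_v}s_v$.

*The case $\mu,\nu\in\mu_0+\beta\mathbb Z$.* Choose partitions of unity $\sum x_iy_i$ of $\mu$ and $\sum x'_jy'_j$ of $\nu$, through $\mu_0$, made of $\beta$-morphisms. Apply $\mathcal D_{y_i}\mathcal D'_{x_j'^\dagger}$ to the previous formula, and use (4.2). We obtain
$$\mathcal B^{\mu\nu}=\frac\beta4\sum_{i,j,v}I_{x'_js_vy_i}\ x_is_vy'_j\ . \tag{4.8}$$
The coefficients $I$ are $O(e^{-|v|^2/C})$. The element $x_is_vy_j'\in\mathcal M$ has order $O(1+|v|)$, and its reduced coefficients at channel points are $e^{O(|v|\log|v|)}$ for large $v$. By (3.8), we may apply the forms (4.5) term by term. This shows $R$-independence.

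Formula (4.8) holds for any partitions of unity, in particular for their images under $\gamma$. So it remains true if each term $I_z\,z'$ is replaced with $I_{\gamma z}\,\gamma z'=(\gamma I_z)\,\gamma z'$. Taking coordinates gives the covariance in (4.6).

*Decay.* For $|n|\le k$, Eqs. (3.8) and (4.4) give $|Z_{(n,k)}|\le C\sum_{K\ge k}(CK)^{CK}e^{-K^2/C}$, which is the required bound. For $|n|>k$, we apply $\mathsf S$ and use (3.5) to return to the first case. ∎

### 4.3 Poincaré series

Until Section 5.4 we assume $S_1\notin\mathbb R$. Then $\mu,\nu\notin\mathbb R$, and $|\theta|=|\vartheta|\ne1$.

For a form $w$ that vanishes in order $0$ and obeys $w(m_v)=e^{o(|v|^2)}$, let $Z[w]=\sum_vw(m_v)Z_v$. By (4.5), the Fourier series of $w_{v,\theta'}(\mathcal B^{\mu\nu})$ on the circle $|\theta'|=|\theta|$ is $\sum_h\theta'^{-h}Z_{(n+hk,k)}$. So if $w$ corresponds to $d$ by (3.7), summing over $0\le n<k$ gives
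$$Z[w]=\sum_{(k,P)}d_k(P)\,D^0_k(P)\,F^\mu_P(\tau)F^\nu_{P'}(\tau')\ , \tag{4.9}$$
where the sum runs over all channel points.

The factor $D_k^0$ does not vanish at channel points. Indeed, its non-real zeros obey $2P\pm\mu\in\Lambda$. A channel point has spin $S=\frac{S_1}{12}+\frac h6$ for some $h\in\mathbb Z$, and $2P=-\frac{2S}{k\beta}-\frac{k\beta}2$, so
$$\operatorname{Im}2P=-\frac{r_1}{3k}\operatorname{Im}\mu\ . \tag{4.10}$$
This excludes zeros unless $k=\frac{r_1}3$. In that case $2P+\mu=(k+\frac12)\beta+(\frac12-\frac h{3k})\beta^{-1}$, which is not in $\Lambda$.

**Proposition 11 (Existence).** *The assignment $w\mapsto D=d\cdot D^0$ is an injection from $W_\chi$ to the space of solutions.*

*Proof.* By Propositions 8 and 9, the series (4.9) converges locally uniformly. By (4.6), $\gamma Z[w]=Z[w\circ\gamma^{-1}]=\chi(\gamma)Z[w]$. Injectivity follows from $D^0\ne0$. ∎

**Example.** Take $r_1=2$ and $\omega=1$, where (1.2) predicts no solution. Normalize $w(aa')=1$, so that $d_1=1$. The channel spins are $S=\frac{S_1}{12}+h$ with $h\in\mathbb Z$. In order $2$ we have $w(a'a')=0$. Moreover $w=1$ on $(\mathsf{TS})^2(aa')=\xi^{1/3}(\mathsf Ta')a'$, whose reduced leading coefficient at channel points is $(-1)^h$. Therefore $d_2=\frac12(-1)^h$.

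## 5 Completeness

We now show that any solution arises from $W_\chi$. We do not assume interchiral symmetry, or any bound on the structure constants.

### 5.1 Shift equations

**Proposition 12 (Shift equations).** *For any solution, $d=D/D^0$ is $\beta^{-1}$-periodic in $P$, and $d_k^*=e^{o(k^2)}$.*

*Proof.* The terms of (1.1) are uniformly bounded on any segment $0\le\operatorname{Re}\tau\le1$, $\operatorname{Im}\tau=y_0$. By Jensen's inequality, the average of $\log|\sum c_Nq^N|$ on this segment is nonnegative. Hence
$$\log|D|\le2\pi y_0\operatorname{Re}(P^2+P'^2)+C_{y_0}\qquad\text{for every }y_0>0\ .$$
So the series converges absolutely for independent $\tau,\tau'$, and covariance extends to $\mathbb H^2$ by analyticity.

Write $Z=\sum E_k(P)f^\mu_P(\tau)(\rho f^{Q-\nu})_{P'}(\tau')$, with $E_k=d_k/\ell_k$. The function $\tilde L^2=4\cos^2(2\pi P/\beta)$ takes the same value at $P$ and $P'$, so $(\mathcal D_{\tilde L}^2-\mathcal D_{\tilde L}'^2)Z=0$. Since $\mathsf SZ=\pm Z$, the same equation holds with $\tilde L'$ instead of $\tilde L$.

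Now $\tilde L'^2$ shifts $P$ by $0$ or $\pm\beta^{-1}$. The coefficient of the shift by $+\beta^{-1}$ is
$$\Phi_\mu(P)=\prod_{j=0,1}\frac{\sin\frac\pi\beta(2P+\mu+j\beta^{-1})}{\sin\frac\pi\beta(2P+j\beta^{-1})}\ .$$
It is finite and nonzero at channel points, and $\Phi_\nu(P')=\Phi_\mu(P)$.

We obtain a vanishing sum of blocks. All their momentums lie in the same open half-plane, so different pairs of momentums give different pairs of dimensions. Only finitely many dimensions have real part below any given bound, so each coefficient must vanish.

Since $\beta^2\notin\mathbb Q$, the pair $(P+\beta^{-1},P')$ occurs exactly twice. Using $(\tilde L')^\dagger=\tilde L'$, its coefficient is $E_k(P)\Phi_\mu(P)-E_k(P+\beta^{-1})\Phi_\nu(P')$. This proves periodicity.

Finally, choose bounded representatives $P$. For $k>r_1$, Eqs. (2.7) and (4.10) give $|D^0_k|\ge e^{-Ck\log k}$, hence $d_k^*=e^{o(k^2)}$. ∎

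By Proposition 9 and Eq. (4.9), any solution is therefore of the type $Z[w]$, with $w\circ\mathsf T=\omega^{-1}w$. To control $w\circ\mathsf S$, we need the functions $Z_v$ to be linearly independent.

### 5.2 Linear independence

**Proposition 13 (Superpositions of blocks).** *Let $\varphi(z,z')$ be entire of exponential type, and vanish whenever $z$ or $z'$ is one of the $z^+_{mn}$. For $y_0$ large, there is a compactly supported complex measure $\kappa$ on $\mathbb H^2$ such that, for $P,P'\notin\mathbb R$,*
$$\int F^\nu_P(\tau)F^\nu_{P'}(\tau')\,d\kappa=e^{-2\pi y_0(P^2+P'^2)}\varphi(P^2,P'^2)\ .$$

*Proof.* We treat one variable. The same construction is then applied to the second one. Define $h_0,h_1,\dots$ by
$$\sum_{N=0}^Jc_N(z)\,h_{J-N}(z+N)=\delta_{J,0}\,\varphi(z)\ .$$
By induction each $h_J$ is entire. Indeed, by (2.2) and $z^+_{mn}=z^-_{mn}+mn$, its residue at $z^-_{mn}$ is $-R_{mn}\delta_{J,mn}\varphi(z^+_{mn})=0$.

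By (2.5) we have $|h_J(z)|\le(C+C/|\operatorname{Im}z|)^{CJ}|\varphi(z+J)|$. Averaging the subharmonic function $\log|h_J|$ over unit discs gives $|h_J(z)|\le C^{J+1}e^{C|z|}$ everywhere.

For $y_0$ large, $h(z)=\sum_Je^{-2\pi y_0(z+J)}h_J(z)$ is therefore entire, with $|h(z)|\le Ce^{-2\pi y_0\operatorname{Re}z+C|z|}$. It obeys
$$\sum_Nc_N(z)h(z+N)=e^{-2\pi y_0z}\varphi(z)\ .$$
By Borel's representation, $h(z)$ is the integral of $e^{2\pi i\tau z}$ against a measure on a circle around $iy_0$, whose radius does not depend on $y_0$. We absorb the power of $\eta$ in (2.1) into this measure. ∎

**Proposition 14 (Linear independence).** *If $u_v=e^{o(|v|^2)}$ and $\sum_vu_vZ_v=0$, then $u=0$.*

*Proof.* Let $\mathcal O$ be the algebra of series $\Pi=\sum_j\Pi_jL^j$ with $|\Pi_j|\le Ce^{-j^2/C}$ for some $C$. Equivalently, $\Pi$ is entire and $\log|\Pi|\le C\log^2(2+|L|)$. Fix $m=m_{v_0}$, and let
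$$U(\Pi)=\sum_vu_v\lambda_v(m\Pi)\ .$$
We have to show that $U(1)=u_{v_0}$ vanishes.

Right multiplication by $L$ commutes with $T_0$ and preserves the order. So $mL^j$ has coordinates bounded by $C^{j+1}$, supported on $|v|\le C(j+1)$. Hence $U(\Pi)=\sum_j\Pi_jU(L^j)$, with $U(L^j)=e^{o(j^2)}$.

Let $\mathcal I$ be the ideal of those $\Pi$ such that $U(\Pi\mathcal O)=0$. By (4.2) we have $mL^j\mathcal B^{\nu\nu}=\mathcal D_{mL^j}\mathcal B^{\mu\nu}$, which $\sum_v u_v\lambda_v$ annihilates by assumption. So if $\int\mathcal B^{\nu\nu}d\kappa$ is a multiplication operator $\Pi\in\mathcal O$, then $\Pi\in\mathcal I$.

*Elements of $\mathcal I$.* Let $E_0(z)=\prod_{m,n\geq1}\big(1-(z/z^+_{mn})^2\big)$. This has exponential type, since $O(R)$ of the $z^+_{mn}$ are less than $R$. For $E$ even and entire of exponential type, apply Proposition 13 to
$$\varphi=E_0(P^2)E_0(P'^2)\,\operatorname{sinc}\tfrac{2\pi(P-P')}\beta\,\operatorname{sinc}\tfrac{2\pi(P+P')}\beta\,\operatorname{sinc}(2\pi\beta P)\,E(P)\ ,$$
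where $\operatorname{sinc}x=\frac{\sin x}x$. All terms of $\int\mathcal B^{\nu\nu}d\kappa$ with $k\ne0$ vanish. What remains is $\Pi=\sum_{j\in\beta^{-1}\mathbb Z}(GE)(P+j)$, with
$$G=\rho\,N_\nu N_{Q-\nu}\,E_0(P^2)^2\,\operatorname{sinc}\tfrac{4\pi P}\beta\,\operatorname{sinc}(2\pi\beta P)\,e^{-4\pi y_0P^2}\ .$$
The function $G$ is even and entire. Indeed, $E_0^2$ cancels the double poles of $\rho N_\nu N_{Q-\nu}$, and the two sinc factors cancel its simple poles at nonzero $2P\in\beta\mathbb Z\cup\beta^{-1}\mathbb Z$. By (2.7), extended to the real axis by subharmonicity, $|GE|\le Ce^{-4\pi y_0\operatorname{Re}P^2+C|P|^2}$. For $y_0$ large, this gives $\Pi\in\mathcal O$, hence $\Pi\in\mathcal I$.

*No common zeros.* Let $\Lambda_+=\beta\mathbb N+\beta^{-1}\mathbb N$. The zeros of $G$ lie in $i\mathbb R$, in $\frac\beta4\mathbb Z$, and in the four sets $\pm2P\in\nu+\Lambda_+$, $\pm2P\in\nu-Q-\Lambda_+$. Since $2\nu\notin\Lambda$, a coset $P_0+\beta^{-1}\mathbb Z$ meets at most one of these four sets, and only along a half-line. It therefore contains a point $P_*\ne0$ with $G(P_*)\ne0$.

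Take $E=(L(P)-L(P_*))/(P^2-P_*^2)$, squaring the denominator if $L(P_*)=\pm2$. On the coset, $E$ is nonzero only at $\pm P_*$, so $\Pi(P_0)\ne0$.

*Conclusion.* Suppose that $\Pi\in\mathcal I$ vanishes at $L=z$, and choose $\Pi'\in\mathcal I$ with $\Pi'(z)\ne0$. Then
$$\Pi'(z)\frac{\Pi}{L-z}=\Pi'\,\frac\Pi{L-z}-\Pi\,\frac{\Pi'-\Pi'(z)}{L-z}\in\mathcal I\ .$$
So we can divide out zeros without leaving $\mathcal I$.

A nonzero element of $\mathcal I$ has order zero as an entire function, so it is proportional to $L^j\prod_i(1-L/z_i)$. All the tails $\prod_{i>N}(1-L/z_i)$ then belong to $\mathcal I$. Their Taylor coefficients tend to those of $1$, and are dominated by those of $\prod_i(1+L/|z_i|)$. This last product is in $\mathcal O$, since by Jensen's formula there are $O(\log R)$ zeros in $|L|\le R$. By dominated convergence, $U(1)=0$. ∎

### 5.3 Proof of Theorem 2 for non-real spins

Let $Z[w]$ be a solution, and let $u=w\circ\mathsf S-\omega^3w$. By (3.5), $u(m_v)=e^{o(|v|^2)}$.

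Covariance (4.6) under $\mathsf S$ applies to all $m_v$, except those proportional to $a'^{r_1}L'^j$, which $\mathsf S$ sends to order $0$. These exceptions are eigenvectors of $\mathsf{STS}$ with eigenvalue $\vartheta$. For them, (4.6) gives $(\mathsf T-\vartheta^{-1})\mathsf SZ_v=0$. Likewise $\mathsf T^{-1}-\vartheta^{-1}$ annihilates the elements of order $0$. Therefore
$$Z\big[u\circ(\mathsf T^{-1}-\vartheta^{-1})\big]=(\mathsf T-\vartheta^{-1})(\mathsf S-\omega^3)Z[w]=0\ .$$
By Proposition 14, $u\circ\mathsf T=\vartheta u$. By construction, $u\circ\mathsf S=-\omega^3u$. If $u$ were nonzero, it would define a character of $\Gamma$, and we would have $\vartheta^6=1$. This is impossible, since $|\vartheta|\ne1$.

So $u=0$ and $w\in W_\chi$. The injection of Proposition 11 is thus a bijection, and Proposition 8 gives the dimension (1.4). ∎

### 5.4 Real spins

Proposition 10 holds for all $S_1$. For real $S_1$, we replace non-reality with the following conditions:

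1. $S_1\notin\mathbb Q$, $\mu$ is regular, and $2\mu\notin\Lambda$.
2. At all channel points, $4P\notin\Lambda$ and $2P\pm\mu\notin\Lambda$.
3. For some $C$, at all channel points and for all $i\in\mathbb Z$, the distance from $2P$ to $i\beta+\beta^{-1}\mathbb Z$ is at least $(1+k+|i|)^{-C}$. If $k>r_1$, the same holds for $2P\pm\mu$.

The quantities $2P$ and $2P\pm\mu$ are affine in $S_1$, with slopes of modulus between $1/Ck$ and $C$. The only exception is $2P+\mu$ for $k=\frac{r_1}3$, which we showed is not in $\Lambda$. So conditions 1 and 2 exclude a countable set. Condition 3 holds almost everywhere, by the Borel–Cantelli lemma.

The small denominators in (2.4), (2.7) and (3.9) are those controlled by condition 3. Hence (3.8), (4.4) and the lower bound on $D_k^0$ remain valid. The upper bounds are uniform when $\theta'$ tends to $\theta$ radially, because channel points then move vertically. Taking this limit proves (4.9) for $|\theta|=1$.

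Condition 2 ensures that $D^0$ and $\Phi$ are finite and nonzero, and that the pairs of dimensions in Proposition 12 are distinct. Condition 1 provides the local operators, the condition $2\nu\notin\Lambda$ in Proposition 14, and the inequalities $\theta\ne1$ and $\vartheta^6\ne1$. These are all the places where we used $S_1\notin\mathbb R$, so Theorem 2 is proved. ∎

## 6 Concluding remarks

### Dependence on the spin

For fixed $\omega$, the forms attached to the orbits in Proposition 8 are entire in $S_1$, and so are the series $Z[w]$. They therefore define modular covariant functions at every spin, including the integer spins of the undeformed model. At $\theta=1$, our conditions $\omega^3=1$ and $\omega^2=1$ become $4|S_1$ and $6|S_1$, which are the symmetry constraints found in [3].

### What remains open

We have not determined block expansions or numbers of solutions at the exceptional real spins, where diagonal and logarithmic blocks can appear. We have not treated non-real $\beta$, rational $\beta^2$, or the conjecture of [1] on sphere 4-point correlators. By analogy with [6], we expect $Z_v$ to be the contribution of loop configurations in the isotopy class $m_v$, but we have neither proved nor used this.
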